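\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\del}{\partial}
\newcommand{\lp}{\ell_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\artanh}{artanh}

\title{\bf Optimal Planck-length bound on the distance between collapsing matter and apparent horizon, and its extension to rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ho, Matsuo and Yokokura found that the proper distance $\Delta L$ between the collapsing matter and the apparent horizon of a spherical black hole is at most $\cO(n^{3/2}\lp)$ when a fraction $1/n$ of the mass remains, provided that $n\ll(a/\lp)^{2/3}$. Here $a$ is the Schwarzschild radius and $\lp$ is the Planck length. We show that in the same setting $\Delta L=\cO(\lp)$ uniformly in $n$, until the black hole itself is Planckian. For an uneventful horizon shrinking at the rate $\dot a=-\sigma\lp^2/a^2$, we prove upper and lower bounds which fix the largest distance to be $\sqrt{8\sigma}\,\lp$, with explicit errors. We then remove spherical symmetry and obtain a bound on every spacelike slice. It is Planckian for a black hole near the subextremal Kerr--Newman family with a flux of Hawking size. The inequalities involve no expansion in $\hbar$.
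\end{abstract}

\section{Introduction}

If Hawking radiation is to carry away the information of the matter that formed a black hole, the low-energy description of the horizon has to fail in some way \cite{Mathur,AMPS}. How nonlocal this failure must be depends on where the matter is while the radiation leaves.

Our aim is to determine the proper distance $\Delta L$ from the matter to the apparent horizon at every stage of the evaporation. As in Ref.~\cite{HMY}, the matter is followed only as long as light from it can still leave the trapped region. (Behind the event horizon there are very long spacelike curves \cite{CR}.)

The best model-independent result known to us is due to Ho, Matsuo and Yokokura \cite{HMY}. For a spherical black hole reduced to $1/n$ of its initial mass, they obtained
\begin{equation}
\Delta L\lesssim n^{3/2}\lp\qquad\text{for}\qquad n\ll(a/\lp)^{2/3}.
\label{old}
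\end{equation}
Towards the end of its range, this bound grows to the size $a$ of the black hole. For a thin null shell and the vacuum energy of 2D scalar fields, the same authors found a Planckian distance from a perturbative solution \cite{HMY2} (see also Ref.~\cite{HY}). The layer between the apparent and event horizons had been studied earlier \cite{Bardeen,York}, and Nielsen \cite{Nielsen} showed, in a steady-rate approximation, that the two areas differ by a fraction of the Planck area. Beyond spherical symmetry, the horizons have been located perturbatively \cite{Booth,DT}, but we know of no bound on $\Delta L$.

We prove three results. First, in the setting of Ref.~\cite{HMY} the factor $n^{3/2}$ can be removed, and the range extends to $n\ll a/\lp$ (eq.~\eqref{result1}).

Second, under conditions on the energy-momentum tensor that are much weaker than those of an uneventful horizon,
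\begin{equation}
\Delta L\le\frac{1}{2\pi\beta_-}\max\left|\frac{dA}{d\tau}\right|\le\frac{\sqrt{8\sigma}}{\beta_-}\,\lp .
\label{intro}
\end{equation}
Here $A$ is the area of the apparent horizon, $\tau$ is the proper time along it, and $\sigma$ is the coefficient in the evaporation law. The constant $\beta_-$ is explicit, and equals $1-\cO(\lp^2/a^2)$ in the conventional model. There is no restriction on $n$. A matching lower bound (eq.~\eqref{lower}) shows that $\sqrt{8\sigma}\,\lp$ is, to leading order, the actual value of the largest distance.

Third, we bound $\Delta L$ without any symmetry (eq.~\eqref{result3}). This covers rotating black holes, and reduces to the optimal constant in the spherical case.

\section{Assumptions}
\label{assumptions}

The assumptions for the spherical case are the following. Those for the general case are given in Sec.~\ref{nosym}.

\begin{enumerate}

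\item\label{A1}
{\bf Semi-classical Einstein equation}\\
The metric is smooth outside the collapsing matter and obeys $G_{\mu\nu}=\kappa T_{\mu\nu}$, where $T_{\mu\nu}$ stands for the expectation value $\langle T_{\mu\nu}\rangle$. We write $\kappa=8\pi G_N$ and $\lp^2=\hbar G_N$.

\item\label{A2}
{\bf Spherical symmetry}\\
In retarded and advanced null coordinates,
\begin{equation}
ds^2=-C(u,v)\,du\,dv+r^2(u,v)\,d\Omega^2 .
\label{metric}
\end{equation}
In the near-horizon region, ingoing light rays converge and the Misner--Sharp mass is not negative:
\begin{equation}
\del_u r<0,\qquad f\equiv(\nabla r)^2=-\frac{4\,\del_u r\,\del_v r}{C}\le1 .
\end{equation}

\item\label{A3}
{\bf Collapsing matter and apparent horizon}\\
The surface of the matter is a timelike or ingoing null curve $v=v_s(u)$ along which $r$ decreases. A timelike apparent horizon, written as $v=v_{ah}(u)$ or $u=u_{ah}(v)$, emerges from it at $(u_0,v_0)$. We follow the horizon up to an arbitrary point $(u_1,v_1)$. In the near-horizon region, $\del_v r$ is negative inside the horizon and positive outside. We denote the areal radius of the horizon by $a(v)$, and set
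\begin{equation}
a_{max}=a(v_0),\qquad a_{min}=a(v_1),\qquad n=a_{max}/a_{min}.
\end{equation}

\item\label{A4}
{\bf Bounds on energy-momentum tensor}\\
There is a constant $K$ such that, in the near-horizon region,
\begin{equation}
\kappa r^2|T^\mu{}_\mu|\le K,\qquad \kappa r^2|T^\vt{}_\vt|\le K .
\label{Tbound}
\end{equation}

\item\label{A5}
{\bf Schwarzschild approximation}\\
The outer boundary $\Gamma$ of the near-horizon region is a timelike curve outside the apparent horizon, running from the matter to $u=u_1$. Its proper acceleration points outwards and is at least $1/\rho$, for a constant $\rho$. This is the only consequence of the Schwarzschild approximation that we use. For the boundary $r-a=N\lp^2/a$ of Ref.~\cite{HMY}, with $N$ a large fixed number, $\rho\simeq2\sqrt N\,\lp$ (App.~\ref{appS}).

\item\label{A6}
{\bf Evaporation rate}\\
We normalize $v$ by requiring $C=-2\del_u r$ on the apparent horizon, as for the Eddington coordinate. Then $\dot a\equiv da/dv$ satisfies
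\begin{equation}
|\dot a|\le\sigma\lp^2/a^2
\label{rate}
\end{equation}
for a constant $\sigma$.

\item\label{A7}
{\bf Mild horizon}\\
Between the matter and the apparent horizon,
\begin{equation}
K\le2/5,\qquad \kappa r^2T_{uu}\le2(\del_u r)^2 .
\label{mild}
\end{equation}

\end{enumerate}

Assumptions \ref{A1}--\ref{A5} are a quantitative version of the setting of Ref.~\cite{HMY}, and our first result uses only these. The second result uses Assumptions \ref{A6} and \ref{A7} in place of Assumption \ref{A5}. For the uneventful horizon of the conventional model \cite{DFU,CF,HY}, both $K$ and $\kappa r^2|T_{uu}|/(\del_ur)^2$ are $\cO(\lp^2/a^2)$, so eq.~\eqref{mild} holds with a wide margin.

\section{Estimates from Semi-Classical Einstein Equations}

The restriction on $n$ in eq.~\eqref{old} comes from approximating $C(u,v)$ over the whole evaporation. We instead integrate exact equations whose sources have a definite sign.

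\subsection{Near-Horizon Region}
\label{region}

The near-horizon region $\cN$ is bounded by the surface of the matter, the ray $u=u_1$ and the curve $\Gamma$. Its trapped part is
\begin{equation}
\cT=\{u_0\le u\le u_1,\ \ v_s(u)\le v\le v_{ah}(u)\}.
\end{equation}
Since the horizon is timelike, $\dot a=u_{ah}'\,\del_ur<0$. On an outgoing ray with $u\ge u_0$, the radius is smallest at the horizon. On one with $u<u_0$, it is smallest at the matter, where it exceeds $a_{max}$. Hence
\begin{equation}
r\ge a_{min}\quad\text{in }\cN .
\label{rmin}
\end{equation}

A radial spacelike curve has $du\,dv<0$, and its length is
\begin{equation}
\Delta L=\int\sqrt{-C\,du\,dv}.
\end{equation}
We call its inner endpoint $p$ and its outer endpoint $q$, so that $u_q<u_p$ and $v_p<v_q$. The curve lies in the rectangle
\begin{equation}
\cR=[u_q,u_p]\times[v_p,v_q].
\end{equation}
The functions $v_s$ and $v_{ah}$ are non-decreasing. Therefore $\cR\subset\cT$ whenever $p,q\in\cT$. For the same reason, the two null segments that join a point of $\cT$ to the apparent horizon lie in $\cT$.

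\subsection{Bound on $C(u,v)$}

Let $R_2$ and $\Box=-4C^{-1}\del_u\del_v$ be the scalar curvature and the wave operator of the 2D metric $-C\,du\,dv$. The Einstein tensor of the metric \eqref{metric} has
\begin{equation}
G^u{}_u+G^v{}_v=\frac{\Box r^2-2}{r^2},\qquad
G^\vt{}_\vt=\frac{\Box r}{r}-\frac{R_2}{2},\qquad
G_{uu}=-\frac{2C}{r}\,\del_u\!\left(\frac{\del_ur}{C}\right).
\label{G}
\end{equation}
Using $\Box r^2=2r\Box r+2f$, the first two expressions give
\begin{align}
\del_u\del_v r^2&=-\frac{\beta C}{2},\qquad
\beta\equiv1+\frac{\kappa r^2}{2}\left(T^\mu{}_\mu-2T^\vt{}_\vt\right),
\label{r-eq}\\
R_2=\frac4C\,\del_u\del_v\log C&=\frac{2(1-f)}{r^2}+\kappa\left(T^\mu{}_\mu-4T^\vt{}_\vt\right).
\label{C-eq}
\end{align}
By eqs.~\eqref{Tbound} and \eqref{rmin}, we have throughout $\cN$
\begin{equation}
\beta_-\le\beta\le\beta_+,\quad\beta_\pm\equiv1\pm\frac{3K}{2},
\qquad
R_2\ge-\frac{2}{b^2},\quad b\equiv\sqrt{\frac{2}{5K}}\;a_{min}.
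\label{Rlower}
\end{equation}

For the rest of this section we use Assumptions \ref{A6} and \ref{A7}. Since $f\le0$ in the trapped region and $K\le2/5$,
\begin{equation}
R_2\ge0\quad\text{in }\cT,\qquad\beta_-\ge\frac25 .
\label{positive}
\end{equation}
Define the area deficit
\begin{equation}
Y(u,v)\equiv a^2(v)-r^2(u,v),
\end{equation}
which vanishes on the apparent horizon and increases with $u$. The last expression in eq.~\eqref{G} gives
\begin{equation}
\del_u\!\left(\frac{\del_uY}{C}\right)=\frac{\kappa r^2T_{uu}-2(\del_ur)^2}{C}\le0 .
\end{equation}
On the horizon $\del_uY/C=a$, by the normalization of $v$. Thus
\begin{equation}
C\ge\frac{\del_uY}{a(v)}\quad\text{in }\cT .
\label{Clower}
\end{equation}

\subsection{Bound on $r(u,v)$}

Integrate eq.~\eqref{r-eq} along an ingoing ray, starting at the horizon, where $\del_vr=0$:
\begin{equation}
\del_vY=2a\dot a+\frac12\int_{u_{ah}(v)}^{u}\beta C\,du' .
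\label{Y-eq}
\end{equation}
With eqs.~\eqref{rate} and \eqref{Clower}, this yields
\begin{equation}
\del_vY\ge\frac{\beta_-Y-4\sigma\lp^2}{2a}.
\end{equation}
If $\beta_-Y$ exceeded $4\sigma\lp^2$ at a point of $\cT$, then $Y$ would keep increasing along the outgoing ray through that point. But this ray reaches the apparent horizon, where $Y=0$. We conclude that
\begin{equation}
0\le Y\le\frac{4\sigma\lp^2}{\beta_-}\quad\text{in }\cT .
\label{Ybound}
\end{equation}
This is an exact version of the area estimate of Ref.~\cite{Nielsen}. It does not involve the duration of the evaporation, which is why $n$ drops out of eq.~\eqref{intro}.

\section{Distance in Near-Horizon Region}

\subsection{Bound Independent of $n$}

Here we use only Assumptions \ref{A1}--\ref{A5}, so $K$ is arbitrary and $T_{uu}$ is unrestricted. The argument is Hawking's focusing argument \cite{Hawking} with the roles of space and time exchanged.

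Reverse the sign of the 2D metric, and call the inward direction the future. Radial spacelike curves become timelike, and $\Gamma$ becomes spacelike and achronal. A past-directed causal curve from a point $p\in\cN$ now has $u$ non-increasing and $v$ non-decreasing. It stays in the compact triangle bounded by $u=u_p$, $v=v_p$ and $\Gamma$ until it meets $\Gamma$, and this triangle lies in $\cN$. So $p$ belongs to the future domain of dependence of $\Gamma$. We may take $p$ in the interior of $\cN$, since a curve ending on the boundary can be shortened by an arbitrarily small amount.

We use the following theorem (Ref.~\cite{ONeill}, Ch.~14). If a point lies in the future domain of dependence of a closed achronal spacelike hypersurface, there is a longest causal curve from the hypersurface to the point. This curve is a normal geodesic with no focal point before its end.

Any radial spacelike curve in $\cN$ can be prolonged outwards to $\Gamma$. It therefore suffices to bound the focal distance of $\Gamma$. Along a normal geodesic, write the original metric as $dl^2-J^2d\tau_\Gamma^2$, where $l$ is the inward distance and $\tau_\Gamma$ is the proper time on $\Gamma$. The focal point is the first zero of $J$. With primes denoting $\del_l$, and as long as $J>0$,
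\begin{equation}
J''=-\frac{R_2}{2}J\le\frac{J}{b^2},\qquad J(0)=1,\qquad J'(0)\le-\frac1\rho ,
\end{equation}
because $-J'(0)$ is the outward acceleration of $\Gamma$.

Let $J_0=\cosh(l/b)-(b/\rho)\sinh(l/b)$. While $J$ and $J_0$ are positive, the Wronskian $J'J_0-JJ_0'$ does not increase, and it starts at a non-positive value. Hence $J\le J_0$, and $J$ vanishes no later than $J_0$. Every radial spacelike curve in $\cN$ thus obeys
\begin{equation}
\boxed{\ \Delta L\le b\,\artanh\frac{\rho}{b}\qquad\text{whenever }\rho<b .\ }
\label{result1}
\end{equation}
In particular, $\Delta L\le1.1\,\rho$ as long as $a_{min}\ge\sqrt{10K}\,\rho$.

Since $\rho=\cO(\lp)$, the distance stays Planckian for all $n\ll a_{max}/\lp$. For comparison, the estimate \eqref{old} with its constant restored is $n^{3/2}\rho$ (App.~\ref{appS}).

\subsection{Optimal Upper Bound}

The constant $\rho$ depends on where $\Gamma$ is placed. To obtain a constant that belongs to the black hole, we replace Assumption \ref{A5} by Assumptions \ref{A6} and \ref{A7}.

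Consider a spacelike curve $(u(s),v(s))$ from $p$ to $q$ in $\cT$, and set
\begin{equation}
h(s,t)=C\big(u(s),v(t)\big)\,|u'(s)|\,v'(t).
\end{equation}
For $s<t$, eqs.~\eqref{C-eq} and \eqref{positive} give
\begin{equation}
\log\frac{h(s,t)\,h(t,s)}{h(s,s)\,h(t,t)}
=\int_{u(t)}^{u(s)}\!du\int_{v(s)}^{v(t)}\!dv\;\del_u\del_v\log C\ \ge0 .
\end{equation}
The left-hand side is symmetric in $s$ and $t$. By the inequality of arithmetic and geometric means,\footnote{Eq.~\eqref{LV} is an elementary relative of the Lorentzian isoperimetric inequalities, for which see Ref.~\cite{CM}.}
\begin{align}
\Delta L^2=\iint\sqrt{h(s,s)h(t,t)}\,ds\,dt
&\le\iint\sqrt{h(s,t)h(t,s)}\,ds\,dt\nonumber\\
&\le\iint h(s,t)\,ds\,dt=\iint_\cR C\,du\,dv .
\label{LV}
\end{align}

The Einstein equation turns the last integral into a difference of areas. Let $Z(v)=Y(u_p,v)-Y(u_q,v)$, which is positive. Integrating eq.~\eqref{r-eq} over $\cR$, we find
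\begin{equation}
\iint_\cR\beta C\,du\,dv=2\big[Z(v_q)-Z(v_p)\big]\le2Y(u_p,v_q).
\label{VA}
\end{equation}
Eqs.~\eqref{LV}, \eqref{VA} and \eqref{Ybound} now show that every radial spacelike curve in $\cT$ satisfies
\begin{equation}
\boxed{\ \Delta L\le\frac{\sqrt{8\sigma}}{1-3K/2}\;\lp\qquad\text{for all }n .\ }
\label{result2}
\end{equation}
We have not used $a\gg\lp$.

The result has a coordinate-free form. Along the apparent horizon, $d\tau^2=C\,du\,dv=2|\dot a|\,dv^2$. Its area $A=4\pi a^2$ therefore changes at the rate
\begin{equation}
\left|\frac{dA}{d\tau}\right|=4\pi\sqrt{2a^2|\dot a|}\le4\pi\sqrt{2\sigma}\,\lp .
\label{dA}
\end{equation}
Taking the smallest $\sigma$ allowed by eq.~\eqref{rate} gives eq.~\eqref{intro}.

\subsection{Matching Lower Bound}
\label{sharp}

Suppose in addition that eq.~\eqref{rate} is an equality, that $\kappa r^2T_{uu}\ge-2(\del_ur)^2$ in $\cT$, and that
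\begin{equation}
\epsilon\equiv\frac{4\sigma\lp^2}{\beta_-a_{min}^2}\le\frac12 .
\end{equation}
Let $p=(u_1,v_s(u_1))$ be the last point of the matter surface in $\cT$. Let $q$ be any point of the apparent horizon with $v_p<v_q<v_1$, and define
\begin{equation}
t_-=\int_{v_p}^{v_q}\frac{dv}{2a},\qquad t_+=\int_{v_q}^{v_1}\frac{dv}{2a}.
\end{equation}
We reverse eqs.~\eqref{Ybound}, \eqref{VA} and \eqref{LV} in turn.

First, eq.~\eqref{G} and the lower bound on $T_{uu}$ give
\begin{equation}
\del_u\!\left(\frac{-2\del_ur}{rC}\right)=\frac{2(\del_ur)^2+\kappa r^2T_{uu}}{r^2C}\ge0 .
\end{equation}
The quantity in parentheses equals $1/a$ on the horizon. Also $Y\le\epsilon a_{min}^2$ by eq.~\eqref{Ybound}. Hence
\begin{equation}
C\le\frac{a\,\del_uY}{r^2}\le\frac{\del_uY}{(1-\epsilon)a},
\qquad
|\del_vr^2|\le\frac{\hat\beta Y}{2a},\qquad\hat\beta\equiv\frac{\beta_+}{1-\epsilon}\in\left[1,\frac{16}{5}\right],
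\label{Cupper}
\end{equation}
where the bound on $\del_vr^2$ follows by integrating eq.~\eqref{r-eq}. Eq.~\eqref{Y-eq} becomes $2a\,\del_vY\le\hat\beta Y-4\sigma\lp^2$. Integrating backwards from $Y(u_1,v_1)=0$, we obtain
\begin{equation}
Z(v_q)=Y(u_1,v_q)\ge\frac{4\sigma\lp^2}{\hat\beta}\left(1-e^{-t_+}\right).
\label{low1}
\end{equation}

Second, eqs.~\eqref{r-eq} and \eqref{Clower} give $\dot Z=\frac12\int_{u_q}^{u_p}\beta C\,du\ge\beta_-Z/(2a)$. So $Z(v_p)\le e^{-\beta_-t_-}Z(v_q)$, and the equality in eq.~\eqref{VA} implies
\begin{equation}
\iint_\cR C\,du\,dv\ge\frac{2}{\beta_+}\left(1-e^{-\beta_-t_-}\right)Z(v_q).
\label{low2}
\end{equation}

Third, the metric on $\cR$ is almost flat. From eqs.~\eqref{Clower} and \eqref{Cupper},
\begin{equation}
-f=\frac{\del_ur^2\,\del_vr^2}{r^2C}\le\frac{\hat\beta Y}{2r^2}\le\frac{\hat\beta\epsilon}{2}<1,
\end{equation}
so eq.~\eqref{C-eq} gives $R_2\le6/a_{min}^2$. Eq.~\eqref{VA} gives $\iint_\cR C\,du\,dv\le5\epsilon a_{min}^2$. Now set $C_0(u,v)=C(u,v_q)\,C(u_q,v)/C(u_q,v_q)$. Then
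\begin{equation}
0\le\log\frac{C_0}{C}=\frac14\int_{u_q}^{u}\!du'\int_v^{v_q}\!dv'\,R_2C\le8\epsilon .
\end{equation}
The metric $-C_0\,du\,dv$ is flat, and its straight line from $p$ to $q$ has squared length $\iint_\cR C_0\,du\,dv$. In the true metric, this curve has $\Delta L^2\ge e^{-8\epsilon}\iint_\cR C\,du\,dv$.

Combining this with eqs.~\eqref{low1} and \eqref{low2}, we have found a curve from the matter to the horizon with
\begin{equation}
\boxed{\ \Delta L^2\ge\frac{8\sigma\lp^2}{(1+3K/2)^2}\,(1-9\epsilon)\left(1-e^{-\beta_-t_-}\right)\left(1-e^{-t_+}\right).\ }
\label{lower}
\end{equation}

The ingoing Vaidya metric
\begin{equation}
ds^2=-\left(1-\frac{a(v)}{r}\right)dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad\dot a=-\frac{\sigma\lp^2}{a^2},
\label{Vaidya}
\end{equation}
outside a null shell has $K=0$ and $T_{uu}=0$. It allows $\epsilon\to0$ and $t_\pm\to\infty$ at any fixed $n>1$. The number $\sqrt8$ in eq.~\eqref{result2} is therefore optimal.

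In the conventional model, $K$ and $\epsilon$ are $\cO(\lp^2/a_{min}^2)$. The exponentials in eq.~\eqref{lower} are negligible except in short transients at the two ends of the interval. Between them, the longest radial spacelike curve from $p$ to $q$ has
\begin{equation}
\Delta L\simeq\sqrt{8\sigma}\,\lp ,
\end{equation}
wherever $q$ lies on the horizon. The coefficient $\sigma$ is fixed at leading order by the Hawking luminosity \cite{Bardeen,Massar}. For $N_f$ 2D scalar fields \cite{DFU}, $\sigma=N_f/96\pi$ and $\Delta L\simeq\sqrt{N_f/12\pi}\,\lp$. For photons and gravitons, $\dot M\simeq-3.75\times10^{-5}/M^2$ in Planck units \cite{Page}, which gives $\Delta L\simeq0.049\,\lp$.

The restriction to spacelike curves is necessary. Ref.~\cite{HMY} remarks that proper times obey a bound like eq.~\eqref{old}. However, the apparent horizon is itself a timelike curve in $\cN$ starting on the matter, and by eq.~\eqref{dA} its proper time is
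\begin{equation}
\Delta\tau\ge\frac{a_{max}^2-a_{min}^2}{\sqrt{2\sigma}\,\lp}.
\end{equation}
That remark should thus be limited to curves lying in a single wedge $u>u_\ast$, $v<v_\ast$ with its corner $(u_\ast,v_\ast)$ on $\Gamma$.

\section{Distance without Spherical Symmetry}
\label{nosym}

Without symmetry there is no preferred radial plane. We therefore ask for the distance to the apparent horizon within a spacelike slice, and bound it for all slices at once.

\subsection{Assumptions}

The ray $u=u_1$ is replaced by a smooth outgoing null hypersurface $\cH$, foliated by closed surfaces labeled by $v\in[v_0,v_1]$. In Gaussian null coordinates \cite{MI},
\begin{equation}
ds^2=-F\,dv^2+2\,dv\,dx+2W_A\,dv\,dy^A+\gamma_{AB}\,dy^Ady^B .
\label{GNC}
\end{equation}
Here $\cH$ is at $x=0$, where $F=W_A=0$, and $x$ increases outwards. All coefficients may depend on all coordinates.

Let $\theta[h]$ be the outgoing null expansion of the surface $x=h(y)$ at fixed $v$, with the null normal $\ell$ normalized by $\ell^v=1$. The tangent vectors are $e_A=\del_A+\del_Ah\,\del_x$, and $\ell\cdot\del_x=1$. Hence
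\begin{equation}
\theta[h]=-\gamma^{AB}\,\ell\cdot\nabla_{e_A}e_B=-\gamma^{AB}\del_A\del_Bh+Q(v,y,h,\del h)
\label{theta}
\end{equation}
for a smooth function $Q$.

We keep Assumption \ref{A1}. We also assume that there are positive functions $k(v)$, $\mu(v)$, $\phi(v,y)$ and $s_0(v)$ such that the coordinates cover the collar $0\le x\le s_0\phi$, and the following hold.

\begin{enumerate}
\item[(a)] {\bf Redshift}\\
$F\ge2k(v)\,x$ in the collar. Thus $k$ is a lower bound on the surface gravity.

\item[(b)] {\bf Stability}\\
$\theta[s\phi]\ge\theta[0]+s$ for $0\le s\le s_0$. This says that the expansion can be increased by moving outwards. It is a finite form of the strict stability condition of Ref.~\cite{AMS}.

\item[(c)] {\bf Bound on negative energy flux}\\
$T_{vv}\ge-\mu(v)$ on $\cH$.

\item[(d)] {\bf Apparent horizon}\\
The apparent horizon of the ingoing null slices $v=\text{const}$ is a smooth graph $x=X(v,y)$, with $\theta[X]=0$ and $X\le s_0\phi$. The function $X$ may take either sign. By the time $v_1$, the generators of $\cH$ have stopped converging: $\theta[0]\ge0$ at $v=v_1$.
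\end{enumerate}

The collar may have macroscopic width. Conditions (a) and (b) contain no Planck scale, and they hold for all metrics sufficiently near a subextremal Kerr--Newman metric (App.~\ref{appK}). Positive fluxes are not restricted by (c).

\subsection{Bound on Distance}

Let $E(v)=\exp\int_{v_0}^vk\,dv'$. We bound in turn the expansion of $\cH$, the position of the apparent horizon, and the distance.

The Raychaudhuri equation for $\theta_0\equiv\theta[0]$ is
\begin{equation}
\del_v\theta_0=\tfrac12\,\del_xF\,\theta_0-\tfrac12\theta_0^2-|\text{shear}|^2-\kappa T_{vv}.
\end{equation}
By (a) and (c), $\del_v(\theta_0/E)\le\kappa\mu/E$ wherever $\theta_0\le0$. As usual for horizons \cite{HH}, we integrate from the future. If $\theta_0<0$ at $v$, then by (d) it has a first zero in $(v,v_1]$ on the same generator. Integrating up to that zero gives
\begin{equation}
-\theta_0(v,y)\le\Theta(v)\equiv\kappa E(v)\int_v^{v_1}\frac{\mu}{E}\,dv' .
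\label{Theta}
\end{equation}

Next fix $v$, let $s_\ast=\max_y(X/\phi)$, and suppose that $s_\ast>0$. The function $s_\ast\phi-X$ is non-negative and vanishes at some point. There its gradient is zero and its Hessian is non-negative. At that point, eq.~\eqref{theta} and (b) give
\begin{equation}
0=\theta[X]\ge\theta[s_\ast\phi]\ge\theta_0+s_\ast\ge-\Theta+s_\ast .
\end{equation}
Therefore
\begin{equation}
X(v,y)\le\phi(v,y)\,\Theta(v),
\label{Xbound}
\end{equation}
which is also true if $s_\ast\le0$. In particular $X\le0$ at $v=v_1$.

Finally, let $p$ be any point of the layer $0\le x<X$, for example a point of the collapsing matter. Let $\cS$ be any spacelike slice through $p$, that is, a spacelike hypersurface without boundary which is closed as a subset of spacetime. The 2-surface $y=y_p$ is timelike, so it meets $\cS$ transversally in a spacelike curve. On this curve, (a) gives
\begin{equation}
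0<ds^2\le-2kx\,dv^2+2\,dv\,dx=2E\,dv\;d(x/E).
\label{ds}
\end{equation}
Follow the curve from $p$ in the direction of increasing $v$. Then $x/E$ increases, so the curve cannot return to $\cH$. It cannot reach $v=v_1$ inside the layer, since $X\le0$ there. It cannot end inside the layer, since it is monotonic and $\cS$ is closed and has no boundary. So it meets the apparent horizon at a point $q$.

By eq.~\eqref{ds} and the Cauchy--Schwarz inequality, its length obeys
\begin{equation}
\Delta L^2\le\frac{2X(q)}{E(v_q)}\int_{v_0}^{v_q}E\,dv .
\end{equation}
With eqs.~\eqref{Theta} and \eqref{Xbound}, we arrive at
\begin{equation}
\boxed{\ \Delta L^2\le2\kappa\,\phi(q)\left(\int_{v_0}^{v_q}E\,dv\right)\left(\int_{v_q}^{v_1}\frac{\mu}{E}\,dv\right).\ }
\label{result3}
\end{equation}
Thus, on every spacelike slice, each point between $\cH$ and the apparent horizon is joined to the horizon by a curve in the slice that satisfies eq.~\eqref{result3}.

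The bound becomes local if, for some constant $\lambda<1$,
\begin{equation}
\dot k\le\lambda k^2,\qquad\frac{d}{dv}\frac{\mu}{k}\le\lambda\mu .
\label{slow}
\end{equation}
When $k\sim1/a$ and $\mu$ vary on the evaporation time scale, one can take $\lambda=\cO(\lp^2/a_{min}^2)$. Eq.~\eqref{slow} is equivalent to
\begin{equation}
(1-\lambda)E\le\frac{d}{dv}\frac Ek,\qquad(1-\lambda)\frac\mu E\le-\frac{d}{dv}\frac{\mu}{kE}.
\end{equation}
Inserting these in eq.~\eqref{result3}, we find
\begin{equation}
\Delta L\le\left.\frac{\sqrt{2\kappa\mu\phi}}{(1-\lambda)\,k}\right|_q .
\label{local}
\end{equation}
The initial mass does not appear.

\subsection{Rotating Black Holes}

Suppose that the geometry near each cut of $\cH$ is close to a subextremal Kerr--Newman geometry, with horizon radius $r_+$, rotation parameter $j$ and surface gravity $k_+$. These parameters may change by any amount over the whole evaporation. With $k$ and $\phi$ from App.~\ref{appK}, eq.~\eqref{local} gives
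\begin{equation}
\Delta L^2\le\frac{1+\delta}{(1-\delta)^2(1-\lambda)^2}\;
\frac{2\kappa\mu\,(r_+^2+j^2)}{k_+^3\,(2r_+-k_+j^2)} ,
\label{Kerr}
\end{equation}
where $\delta$ is small when the collar is thin and the deviation from Kerr--Newman is small. For a flux of Hawking size, $\mu=\cO(\hbar/r_+^4)$, this is $\Delta L=\cO(\lp)$. The constant is uniform as long as $k_+r_+$ stays away from zero. We make no claim about the extremal limit.

For the Vaidya metric \eqref{Vaidya} with $a\gg\lp$, we have $j=0$, $r_+\simeq a$, $k_+\simeq1/2a$ and $\kappa\mu\simeq\sigma\lp^2/a^4$. Eq.~\eqref{Kerr} then tends to $\Delta L^2\le8\sigma\lp^2$, the optimal value found in Sec.~\ref{sharp}.

In summary, matter that can still send light out of the trapped region stays within a Planckian distance of the apparent horizon throughout the semi-classical evaporation. For a spherical uneventful horizon the largest such distance is $\sqrt{8\sigma}\,\lp$, and the order of magnitude persists with rotation. Like eq.~\eqref{old}, these results are conditional on the stated bounds on $\langle T_{\mu\nu}\rangle$, which we have not derived from a quantum field theory. They do not by themselves show that the low-energy effective theory fails, since a short proper distance can also reflect a nearly null separation. They do show that the short distance noted in Refs.~\cite{HMY,HMY2,HY} is not an artifact of perturbation theory, of the early stage of evaporation, or of spherical symmetry.

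\appendix

\section{Schwarzschild Approximation}
\label{appS}

A timelike radial curve with slope $m=du/dv$ in the metric \eqref{metric} has outward proper acceleration
\begin{equation}
\alpha=\frac{1}{2\sqrt{Cm}}\left(\del_v\log C-m\,\del_u\log C-\frac{d\log m}{dv}\right).
\end{equation}
Ref.~\cite{HMY} places $\Gamma$ at $r-a=N\lp^2/a$, with $1\ll N\ll a^2/\lp^2$, and matches $C$ and its first derivatives there to the Schwarzschild values
\begin{equation}
C\simeq\frac{N\lp^2}{a^2},\qquad\del_v\log C\simeq-\del_u\log C\simeq\frac1{2a}.
\end{equation}
In the same approximation $\Gamma$ is static over times of order $a$, so that $m\simeq1$ and $|d\log m/dv|\ll1/a$. Hence $1/\alpha\simeq2\sqrt N\,\lp$, independently of $a$. A small relative error in the matching only changes $\rho$ by a factor close to one. It does not accumulate with time, because Assumption \ref{A5} is a pointwise condition.

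As a check, in the Vaidya metric \eqref{Vaidya} the acceleration is exactly $\alpha=(a/r^2-\dot B/B)/(2\sqrt B)$, with $B=1-a/r-2\,dr/dv$. On $\Gamma$ this gives $1/\alpha\simeq2\sqrt{N+2\sigma}\,\lp$.

The bound derived in Ref.~\cite{HMY} is $2a_{max}^{3/2}a_{min}^{-1/2}C_\ast^{1/2}$, where $C_\ast$ is the value of $C$ at a reference point on $\Gamma$. It ranges from $n^{1/2}\rho$ to $n^{3/2}\rho$ as this point moves along $\Gamma$.

\section{Kerr--Newman Approximation}
\label{appK}

We verify conditions (a) and (b). The stability of the subextremal Kerr horizon is known \cite{BF}, but we need explicit constants.

In ingoing coordinates the Kerr--Newman metric is
\begin{align}
ds^2={}&-\frac{\Delta}{\Sigma}\left(dw-j\sin^2\!\vt\,d\varphi\right)^2+2\,dr\left(dw-j\sin^2\!\vt\,d\varphi\right)\nonumber\\
&+\Sigma\,d\vt^2+\frac{\sin^2\!\vt}{\Sigma}\left((r^2+j^2)\,d\varphi-j\,dw\right)^2,
\end{align}
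with $\Sigma=r^2+j^2\cos^2\vt$, $\Delta=(r-r_+)(r-r_-)$ and $0\le r_-<r_+$. The horizon generator and the surface gravity are
\begin{equation}
\xi=\del_w+\frac{j}{r_+^2+j^2}\,\del_\varphi,\qquad k_+=\frac{r_+-r_-}{2(r_+^2+j^2)} .
\end{equation}
We build the coordinates \eqref{GNC} on the cuts $w=\text{const}$ of the horizon, with $\del_v=\xi$ there. On the horizon, $\del_xF=2k_+$ and
\begin{equation}
\frac{\del x}{\del r}=\xi\cdot\del_r=\frac{\Sigma_+}{r_+^2+j^2},\qquad\Sigma_+\equiv r_+^2+j^2\cos^2\vt .
\label{dxdr}
\end{equation}

A surface of constant $w$ and $r$ has area element $\sqrt P\sin\vt\,d\vt\,d\varphi$, where $P=(r^2+j^2)^2-\Delta j^2\sin^2\vt$. Its outgoing null normal is proportional to $dr-c\,dw$. Using $\Sigma g^{rr}=\Delta$, $\Sigma g^{rw}=r^2+j^2$ and $\Sigma g^{ww}=j^2\sin^2\vt$, the null condition gives $c=\Delta/(r^2+j^2+\sqrt P)$. With $\ell^w=1$ we have $\ell^r=c$ and $\ell^\vt=0$. Since $\del_w$ and $\del_\varphi$ are Killing vectors orthogonal to $\del_\vt$, only $\ell^r$ contributes to the expansion:
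\begin{equation}
\theta=\frac{\Delta}{r^2+j^2+\sqrt P}\,\frac{\del_rP}{2P},\qquad
\del_r\theta\big|_{r_+}=\frac{k_+\,(2r_+-k_+j^2\sin^2\vt)}{r_+^2+j^2}.
\label{dtheta}
\end{equation}

All cuts of the horizon have zero expansion. The first variation of $\theta$ therefore depends only on the $x$-component of the displacement, and not on how $\ell$ is normalized off the horizon. Eqs.~\eqref{dxdr} and \eqref{dtheta} give
\begin{equation}
\del_s\theta[s\Sigma_+]\big|_{s=0}=k_+\left(2r_+-k_+j^2\sin^2\vt\right)\ge k_+\left(2r_+-k_+j^2\right)>0,
\end{equation}
where we used $k_+j^2\le r_+/2$.

For $0<\delta<1$, choose
\begin{equation}
k=(1-\delta)\,k_+,\qquad\phi=\frac{(1+\delta)\,\Sigma_+}{k_+\,(2r_+-k_+j^2)} .
\end{equation}
Then the strict inequalities $\del_xF>2k$ and $\del_s\theta[s\phi]>1$ hold on the horizon. Their left-hand sides depend continuously on the coefficients in eq.~\eqref{GNC} and their first two derivatives.

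Let $(j/r_+,r_-/r_+)$ range over a compact subextremal set. By continuity there is a number $\eta>0$, depending only on this set and on $\delta$, with the following property. If the coefficients in eq.~\eqref{GNC}, in units of $r_+$, are within $\eta$ of the Kerr--Newman ones in the $C^2$ norm, both inequalities hold for $0\le x\le\eta\,r_+$. Integrating them in $x$ and in $s$ gives (a) and (b), with $s_0=\eta\,r_+/\max_y\phi$. The comparison is made separately at each $v$, so the parameters may drift. The number $\eta$ does not depend on $\lp$.

\end{document}
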